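\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,tabularx}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

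\title{\bf Uniform-in-time Incoherence and the Synchronization\\ Threshold for Kuramoto Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the onset of synchronization in the noiseless Kuramoto model on large networks with random natural frequencies. Restrepo, Ott and Hunt predicted that the critical coupling is Kuramoto's value divided by the largest eigenvalue of the network. Rigorous versions of this formula concern the limit equation of a convergent graph sequence, which describes the network only on short time intervals.

We determine the threshold for every sequence of graphs whose mean degree diverges, however slowly, for Gaussian and many other frequency laws. The prediction is correct once the eigenvalue is minimized over deletions of a vanishing fraction of the edges. Below the threshold, the order parameter of the finite network is small on average over every long time interval, for all initial phases simultaneously. Above it, there are initial phases for which macroscopic order persists over diverging times. For uncorrelated random networks this proves the second-moment formula of Ichinomiya and Lee, including the vanishing of the threshold for degree exponents at most three.

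The proof combines a restart argument with a sharp $L^2$ bound on the response of a population of oscillators to an arbitrary field. It also yields propagation-of-chaos uniformly in the averaging horizon.
\end{abstract}

\section{Introduction}
\subsection{Background: The Kuramoto Model on Networks}

The Kuramoto model \cite{Kuramoto,Strogatz} with coupling strength $K>0$ and real coupling matrix $W$ is
\begin{equation}\label{eq:model}
\dot\theta_j=\omega_j+K\sum_{k=1}^NW_{jk}\sin(\theta_k-\theta_j),\qquad 1\le j\le N.
\end{equation}
The phases lie in $\T=\R/2\pi\mathbb Z$, and the frequencies $\omega_j$ are i.i.d.\ with density $g$. For a graph with adjacency matrix $\mathcal A$ and mean degree $d$ we take $W=\mathcal A/d$. Following \cite{ROH}, we measure synchrony by the local fields and their mean modulus:
\[
\zeta_j:=e^{i\theta_j},\qquad z_j:=\sum_kW_{jk}\zeta_k,\qquad r(t):=\frac1N\sum_j|z_j(t)|.
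\]
Then $\dot\theta_j=\omega_j+K\Im(z_j\bar\zeta_j)$. On a regular graph $r$ dominates the classical order parameter $|N^{-1}\sum_j\zeta_j|$. It also detects clustered and twisted patterns.

On the complete graph, with $g$ even and unimodal, Kuramoto located the transition at $K_0=2/(\pi g(0))$. How this value depends on the graph is a central question in the theory of network synchronization; see the surveys \cite{Arenas,Rodrigues}. Two heuristic answers are in use:
\begin{equation}\label{eq:pred}
K_c=K_0\,\frac{\langle\deg\rangle^2}{\langle\deg^2\rangle}
\qquad\text{and}\qquad
K_c=\frac{K_0}{\lambda_{\max}(W)}.
\end{equation}
The first is due to Ichinomiya \cite{Ichinomiya} and Lee \cite{Lee} and concerns uncorrelated random networks. It predicts a vanishing threshold when the degrees have infinite variance. The second is due to Restrepo, Ott and Hunt \cite{ROH} and concerns general networks with large degrees. Both derivations assume that the local fields are essentially constant in time and that a field is independent of the frequency on which it acts.

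The closest rigorous work is that of Chiba and Medvedev \cite{CM}. For graph sequences converging to a graphon, they derive a mean-field equation, obtain its transition point from the spectrum of the limit operator, and study the stability and bifurcation of its incoherent state. For the all-to-all mean-field equation, local stability of incoherence was proved in \cite{Chiba,Dietert,FGG}. Dietert \cite{Dietert} also proved a global estimate, valid when $K<2/\int_0^\infty|\hat g|$ and the initial law has finite energy in a suitable Fourier norm. These stability results concern the limit equation. The review \cite{DF} stresses the lack of results for the finite system when coupling and disorder are comparable.

\subsection{Background: Propagation-of-Chaos}

On bounded time intervals, particles on a graph with large degrees are close to independent processes driven by deterministic fields \cite{DGL,JPS}. The error is typically of order $e^{Ct}d^{-1/2}$, so the comparison ends at times of order $\log d$. Much longer times were reached by Coppini \cite{Coppini} for identical noisy oscillators on graphs close to the complete graph. Without noise, a comparison at every instant cannot be expected: already for $K=0$ the phases almost align infinitely often. Long-time statements should therefore concern most times, as Kopell pointed out (see \cite{Strogatz}).

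Balasubramanian, Banerjee and Korba \cite{BBK} recently obtained such statements for another deterministic system, Stein variational gradient descent. Their idea is to use the finite-time comparison only up to a slowly growing cutoff, and to treat longer averaging horizons by showing separately that both dynamics are near a common target. We adopt this strategy in Section~\ref{sec:poc} to deduce propagation-of-chaos, with incoherence as the target.

In \cite{BBK} the long-time estimates come from entropy dissipation. Attractive coupling provides no such dissipation here. Moreover, after a long time the phases and fields may depend on the frequencies in an arbitrary way. We deal with this by making a finite-time estimate uniform over all configurations, so that it can be restarted after each cutoff time. This requires a mean-field estimate that holds when the initial phase is any function of the frequency. Such data have infinite energy in the sense of \cite{Dietert}, and they can keep oscillators on unstable trajectories.

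\subsection{Summary of Main Results}

Define the largest time-averaged coherence that the network can sustain,
\[
\cR_N(T):=\max_{\theta(0)\in\T^N}\frac1T\int_0^Tr(t)\,dt.
\]
The maximum is taken after the frequencies are drawn, so $\cR_N(T)$ bounds the average over every window of length $T$ along every trajectory. Put $|W|_1:=N^{-1}\sum_{j,k}|W_{jk}|$. For symmetric $W$ with nonnegative entries, let
\begin{equation}\label{eq:ld}
\lambda_\delta(W):=\min\bigl\{\|W^\circ\|_\op:\ W^\circ\text{ symmetric},\ 0\le W^\circ_{jk}\le W_{jk},\ |W-W^\circ|_1\le\delta\bigr\}.
\end{equation}
For a graph, this is the smallest top eigenvalue left after removing a fraction $\delta$ of the edge weight. For a sequence $(W_N)$ set
\[
\lambda_*:=\lim_{\delta\downarrow0}\liminf_{N\to\infty}\lambda_\delta(W_N),\qquad
\lambda^*:=\lim_{\delta\downarrow0}\limsup_{N\to\infty}\lambda_\delta(W_N).
\]
Every sequence has a subsequence along which $\lambda_*=\lambda^*$.

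Our main result is Theorem~\ref{thm:threshold}. For Gaussian $g$ and any sequence of graphs with mean degree tending to infinity, it reads
\begin{align*}
K\lambda^*<K_0&\ \Longrightarrow\ \sup_{T\ge T_N}\cR_N(T)\to0\ \text{ a.s., for every }T_N\to\infty,\\
K\lambda_*>K_0&\ \Longrightarrow\ \PP\bigl(\cR_N(T_N)\ge c\bigr)\to1\ \text{ for some $c>0$ and some }T_N\to\infty.
\end{align*}
No graph limit, expansion property or bound on the degrees is assumed. The same holds for every density with an exponential moment and a nonnegative integrable Fourier transform. Corollary~\ref{cor:examples} derives both formulas in \eqref{eq:pred}: the first for uncorrelated random networks, and the second when the top eigenvector is delocalized. Remark~\ref{rem:scope} lists what we do not prove.

Section~\ref{sec:inc} establishes the first implication in a quantitative form that allows directed and signed couplings. Section~\ref{sec:poc} deduces propagation-of-chaos. Section~\ref{sec:thr} proves the second implication by a relative energy estimate that is insensitive to hubs. Table~\ref{tab} collects the statements.

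\begin{table}[t]
\centering\small\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{@{}lXl@{}}
\toprule
\textbf{Setting}&\textbf{Estimate}&\textbf{Result}\\
\midrule
Population in a given field $y$&$|p|_T\le\kappa|y|_T+Cb(T)$ for its response $p$&Proposition~\ref{prop:gain}\\
Network with $\kappa\|W\|_\op<1$&$\cR_N(T)\le Cb(T\wedge\log d)$ for all $T$&Theorem~\ref{thm:inc}\\
The same, degrees $O(d)$&Mean-field error $Cb(\log d)$ for all horizons&Theorem~\ref{thm:poc}\\
Any graphs with $d\to\infty$&$K_c=K_0/\lambda_*$ when $\lambda_*=\lambda^*$&Theorem~\ref{thm:threshold}\\
\bottomrule
\end{tabularx}
\caption{Main estimates for Gaussian frequencies, where $\kappa=K/K_0$.}\label{tab}
\end{table}

\medskip
\textbf{Notation.} On $\CC^N$ we use $\ip uv=N^{-1}\sum_j\Re(\bar u_jv_j)$, its norm $\|\cdot\|$, and $\|v\|_1=N^{-1}\sum_j|v_j|\le\|v\|$. Thus $r=\|z\|_1$. For scalar and vector paths, $|y|_T^2=T^{-1}\int_0^T|y|^2dt$ and $\ip uv_T=T^{-1}\int_0^T\ip uv\,dt$, with norm $\|\cdot\|_T$. We write
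\[
b(T):=\sqrt{\frac{\log(2+T)}T},\qquad \sigma(W)^2:=\frac1N\sum_{j,k}W_{jk}^2,\qquad \hat g(\xi):=\int e^{i\xi\omega}g(\omega)\,d\omega.
\]
For a graph, $|W|_1=1$ and $\sigma(W)^2=1/d$. Constants $C$ may vary from line to line and never depend on $N$ or $T$. The Hardy spaces $H^p$ are those of the upper half-plane. We use two standard facts \cite{Garnett}: a bounded analytic function with $L^p$ boundary values is in $H^p$, and functions in $H^1$ have integral zero over $\R$.

\section{Results under a Spectral Condition}\label{sec:inc}

In this section we show that a network with small enough operator norm is incoherent on average along all of its trajectories.

\subsection{Setup}

\begin{assumption}\label{ass:g}
The frequencies are i.i.d.\ with a density $g$ satisfying the following.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{Tails.} $\int|\omega|^\beta g(\omega)\,d\omega<\infty$ for some $\beta\in(0,1]$.
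\item \textbf{Cauchy transform.} $G:=\sup_{\Im w>0}|\cC(w)|<\infty$, where
\[
\cC(w):=\int\frac{g(\omega)\,d\omega}{i(\omega-w)}=\int_0^\infty\hat g(-\xi)e^{i\xi w}\,d\xi.
\]
\end{enumerate}
We set $\kappa:=KG/2$.
\end{assumption}

On the real line $\Re\cC=\pi g$. Hence $\|g\|_\infty\le G/\pi$ and $\cC\in H^2\cap H^\infty$. If $\hat g$ is nonnegative and integrable, then $G=\int_0^\infty\hat g=\pi g(0)$, so that $\kappa=K/K_0$. This covers the Gaussian, Laplace, logistic and Cauchy laws.

For a bounded measurable field $y:[0,T]\to\CC$, let $\zeta^y(t;\theta,\omega):=e^{i\Theta(t)}$, where
\[
\dot\Theta=\omega+K\Im(ye^{-i\Theta}),\qquad\Theta(0)=\theta.
\]
Put $q:=Ky/2$, and write $\|q\|_2$ for its norm in $L^2(0,T)$. Then $\zeta^y$ solves the Riccati equation
\begin{equation}\label{eq:ric}
\dot a=iwa+q-\bar qa^2
\end{equation}
with $w=\omega$. This M\"obius structure is well known \cite{OA,MMS}. Solutions of \eqref{eq:ric} are the ratios $a=\psi_1/\psi_2$ of solutions of the Zakharov--Shabat system
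\begin{equation}\label{eq:zs}
\dot\psi_1=iw\psi_1+q\psi_2,\qquad\dot\psi_2=\bar q\psi_1.
\end{equation}
For $t\le t'$, define entire functions of $w$ by $\psi_2(t')=B_{t,t'}\psi_1(t)+A_{t,t'}\psi_2(t)$. Let $\alpha_t(w)$ be the solution of \eqref{eq:ric} with $\alpha_0=0$, and set
\[
A:=A_{0,T},\qquad s_t:=B_{t,T}/A_{t,T},\qquad m_t:=s_t\alpha_t,\qquad\log A:=\int_0^T\bar q\,\alpha_t\,dt.
\]
The last expression is a logarithm of $A$ because $\dot\psi_2/\psi_2=\bar qa$. Every solution satisfies
\begin{equation}\label{eq:cocycle}
\psi_2(T)=A_{t,T}\,\psi_2(t)\,(1+s_ta(t)).
\end{equation}

\subsection{Key estimates}

The identity in part (ii) below is the classical nonlinear Plancherel identity \cite{FT,TT}, and part (iii) adapts Kolmogorov's estimate for functions with positive real part. We include the proofs.

\begin{lemma}[Scattering data]\label{lem:scat}
Let Assumption~\ref{ass:g} hold and let $0\le t\le T$.
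\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $\Im w\ge0$ we have $1\le|A_{t,t'}|\le e^{\int|q|}$, $|\alpha_t|^2\le1-|A_{0,t}|^{-2}$ and $|s_t|\le1$. For real $w$, $|s_0|^2=1-|A|^{-2}$.
\item The functions $\alpha_t$ and $\log A$ are in $H^2$, and
\[
\int_\R\log|A|\,d\omega=\pi\|q\|_2^2,\qquad\int_\R|\alpha_t|^2d\omega\le2\pi\|q\|_2^2.
\]
\item $\int_\R|1+m_t|^{-1/2}g\,d\omega\le C(1+\|q\|_2^2)$, with $C$ depending only on $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\Im w\ge0$, \eqref{eq:zs} gives
\[
\frac d{dt}\bigl(|\psi_2|^2-|\psi_1|^2\bigr)=2\Im w\,|\psi_1|^2\ge0,\qquad\frac d{dt}|\psi|^2\le2|q||\psi|^2.
\]
Starting from $(0,1)$ yields the bounds on $A_{t,t'}$ and $\alpha_t$. Starting from $(a,1)$ with $|a|<1$ shows that $A_{t,T}+aB_{t,T}\ne0$, so $|s_t|\le1$. For real $w$ the transfer matrix lies in $U(1,1)$, whence $|A|^2-|B_{0,T}|^2=1$.

(ii) The function $\log|A|$ is bounded, nonnegative and harmonic, so it is the Poisson integral of its boundary values. By monotone convergence, $\pi\ell\log|A(i\ell)|\to\int_\R\log|A|$ as $\ell\to\infty$. On the other hand,
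\[
\alpha_t(i\ell)=\int_0^te^{-\ell(t-u)}\bigl(q-\bar q\alpha_u^2\bigr)\,du.
\]
Thus $|\alpha_t(i\ell)|\le2\|q\|_\infty/\ell$, and $\ell\alpha_\cdot(i\ell)\to q$ in $L^2(0,T)$. Hence $\ell\log A(i\ell)\to\|q\|_2^2$, which is the identity. Applying it on $[0,t]$ and using $|\alpha_t|^2\le2\log|A_{0,t}|$ gives the inequality. Membership in $H^2$ follows.

(iii) Let $\Phi(m):=(1+m)^{-1/2}-1+m/2$. We have $|m_t|\le|\alpha_t|$ and $\sup|\alpha_t|<1$. Therefore $\Phi(m_t)\in H^1$, and its integral vanishes. If $|m|\le1/2$, then $|\Phi(m)|\le C|m|^2$. If $1/2<|m|<1$, then $\Re(1+m)>0$ gives $\Re\Phi(m)\ge2^{-1/2}|1+m|^{-1/2}-6|m|^2$. Consequently,
\[
\int_{\{|m_t|>1/2\}}|1+m_t|^{-1/2}d\omega\le C\int|m_t|^2d\omega\le C\|q\|_2^2.
\]
Elsewhere the integrand is at most $\sqrt2$. Since $g$ is a bounded probability density, the claim follows.
\end{proof}

Point masses on the circle have infinite energy, so we move each oscillator into the open disc. A point $a$ of the disc has energy $H(a):=-\log(1-|a|^2)$. The next lemma does this at almost the same cost as for the trajectory started from $0$, whose energies at the two endpoints add up to $2\log|A|$.

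\begin{lemma}[Shadowing from inside the disc]\label{lem:shadow}
Let $0<\gamma\le1/2$, $\omega\in\R$ and $\zeta=\zeta^y(\cdot;\theta,\omega)$. Let $a$ solve \eqref{eq:ric} with $w=\omega$ and
\[
a(0)=\rho e^{i\theta},\qquad 1-\rho:=\tfrac\gamma2\,|1+s_0e^{i\theta}|.
\]
Then $\sup_{t,\theta,\omega}|a(t)|<1$, and
\begin{equation}\label{eq:shadow}
H(a(0))+H(a(T))\le2\log|A|+2\log\frac3\gamma,\qquad|\zeta(t)-a(t)|\le\frac{4\gamma}{|1+m_t|}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\rho\ge1/2$. Let $\psi^a$ and $\psi^\zeta$ be the corresponding solutions of \eqref{eq:zs} with $\psi_2(0)=1$. Conservation of $|\psi_2|^2-|\psi_1|^2$ gives $1-|a(t)|^2=(1-\rho^2)|\psi_2^a(t)|^{-2}$. By Lemma~\ref{lem:scat}(i), this is bounded below uniformly. By \eqref{eq:cocycle},
\[
H(a(0))+H(a(T))=2\log|A|+2\log\frac{|1+\rho s_0e^{i\theta}|}{1-\rho^2}.
\]
Since $|1+\rho s_0e^{i\theta}|\le(1+2/\gamma)(1-\rho)$, the first bound follows.

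The transfer matrix has determinant of modulus one, so
\[
|\zeta-a|=\frac{1-\rho}{|\psi_2^\zeta\psi_2^a|},\qquad|a-\alpha_t|=\frac{\rho}{|\psi_2^aA_{0,t}|}.
\]
Dividing \eqref{eq:cocycle} for $\zeta$ by the same identity for $\alpha$ gives
\[
1+s_0e^{i\theta}=\frac{\psi_2^\zeta(t)}{A_{0,t}}\cdot\frac{1+s_t\zeta(t)}{1+m_t}.
\]
Together these yield
\[
|\zeta-a|=\frac\gamma{2\rho}\cdot\frac{|a-\alpha_t|\,|1+s_t\zeta|}{|1+m_t|}\le\frac{4\gamma}{|1+m_t|}.\qedhere
\]
\end{proof}

We can now prove the central estimate. The constant $\kappa$ is the $L^2$ gain of the dynamics linearized at incoherence. The proposition says that neither nonlinearity nor the choice of initial phases increases it. The telescoping sum over Fourier modes in the proof comes from Dietert's energy method \cite{Dietert}. We use it with the sign-changing weight $\sgn\xi$.

\begin{proposition}[Gain inequality]\label{prop:gain}
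Let Assumption~\ref{ass:g} hold. Let $y:[0,T]\to\CC$ be bounded and measurable, and let $\mu$ be any probability measure on $\T\times\R$ with frequency marginal $g$. Then $p(t):=\int\zeta^y(t;\theta,\omega)\,d\mu$ satisfies
\begin{equation}\label{eq:gain}
|p|_T\le\kappa|y|_T+Cb(T),
\end{equation}
where $C$ depends only on $g$.
\end{proposition}

\begin{proof}
Since $|p|\le1$, we may assume $\kappa|y|_T\le1$, that is, $\|q\|_2^2\le T/G^2$. Let $a=a(t;\theta,\omega)$ be given by Lemma~\ref{lem:shadow} with $\gamma:=(2+T+\|q\|_2^2)^{-3}$, and put $\tilde p:=\int a\,d\mu$. From $|\zeta-a|\le2$, \eqref{eq:shadow} and Lemma~\ref{lem:scat}(iii),
\begin{equation}\label{eq:ptilde}
|p(t)-\tilde p(t)|\le\sqrt{8\gamma}\int|1+m_t|^{-1/2}g\,d\omega\le CT^{-1/2}.
\end{equation}

\medskip\noindent\textbf{Step 1: an energy identity.} Set
\[
u_n(t,\xi):=\int a^ne^{i\xi\omega}\,d\mu,\qquad S(t):=\sum_{n\ge1}\frac1n\int_\R\sgn(\xi)\,|u_n(t,\xi)|^2d\xi,
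\]
so that $u_0=\hat g$ and $u_1(t,0)=\tilde p(t)$. Plancherel's theorem and Jensen's inequality give $\int|u_n|^2d\xi\le2\pi\int g(\omega)|a|^{2n}d\mu$. Hence all series below converge geometrically. By \eqref{eq:shadow},
\begin{equation}\label{eq:ends}
|S(0)|+|S(T)|\le4\pi\int g^2\log|A|\,d\omega+4G\log\frac3\gamma.
\end{equation}
Equation \eqref{eq:ric} gives
\[
\frac d{dt}\bigl[u_n(t,\xi-nt)\bigr]=n\,(qu_{n-1}-\bar qu_{n+1})(t,\xi-nt).
\]
Write the $n$th integral in $S$ as $\int\sgn(\xi-nt)|u_n(t,\xi-nt)|^2d\xi$. For a.e.\ $t$, the $n$th term of $S$ then has derivative
\[
-2|u_n(t,0)|^2+J_n-J_{n+1},\qquad J_n:=2\Re\Bigl(q\int\sgn(\xi)\,u_{n-1}\bar u_n\,d\xi\Bigr).
\]
Summing over $n$ and integrating in time, we obtain
\begin{equation}\label{eq:energy}
2\int_0^T|\tilde p|^2dt\le|S(0)|+|S(T)|+\int_0^TJ_1\,dt.
\end{equation}

\medskip\noindent\textbf{Step 2: the source term.} In the $L^2$ sense, $\int\sgn(\xi)\hat g(\xi)e^{-i\xi\omega}d\xi=-2i\Im\cC(\omega)$. Parseval's identity therefore gives $J_1=-4\int\Im\cC(\omega)\Im(\bar qa)\,d\mu$. By \eqref{eq:cocycle} and continuity in $a(0)$,
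\[
\int_0^T\bar qa\,dt=\log A+\log(1+s_0a(0)),
\]
with the principal branch in the last term. Its imaginary part is at most $\pi/2$ in modulus. Thus
\[
\int_0^TJ_1\,dt\le-4\int g\,\Im\cC\,\Im\log A\,d\omega+2\pi G.
\]
The function $\cC^2\log A$ is in $H^1$. The real part of its integral vanishes, which reads
\[
2\pi\int g\,\Im\cC\,\Im\log A\,d\omega=\int\bigl(\pi^2g^2-(\Im\cC)^2\bigr)\log|A|\,d\omega.
\]

\medskip\noindent\textbf{Step 3: conclusion.} Insert the last two displays and \eqref{eq:ends} into \eqref{eq:energy}. The total coefficient of $\log|A|$ is
\[
4\pi g^2-\frac2\pi\bigl(\pi^2g^2-(\Im\cC)^2\bigr)=\frac2\pi|\cC|^2\le\frac2\pi G^2.
\]
Since $\log|A|\ge0$, Lemma~\ref{lem:scat}(ii) yields
\[
\int_0^T|\tilde p|^2dt\le G^2\|q\|_2^2+2G\log\frac3\gamma+\pi G\le T\kappa^2|y|_T^2+C\log(2+T).
\]
Together with \eqref{eq:ptilde}, this proves \eqref{eq:gain}.
\end{proof}

\subsection{Uniform-in-averaging-horizon incoherence}

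In a network each field acts on a single oscillator and may be tuned to its frequency, whereas Proposition~\ref{prop:gain} averages over frequencies. We recover the average by a union bound. When $\sigma(W)$ is small, few singular values of $W$ are large, so there are only $e^{o(N)}$ essentially different field histories on a short window. A similar covering is used for Gibbs measures by Basak and Mukherjee \cite{BM}.

\begin{theorem}[Incoherence for all initial phases and all horizons]\label{thm:inc}
Let Assumption~\ref{ass:g} hold and let $0<\lambda<1/\kappa$. There are $\eps_0>0$ and $C<\infty$, depending only on $g,K,\lambda$, with the following property. Let $W,W^\circ$ be real $N\times N$ matrices with $\|W^\circ\|_\op\le\lambda$ and
\[
\eps:=\max\bigl\{\sigma(W^\circ),\ |W-W^\circ|_1,\ N^{-1/2}\bigr\}\le\eps_0.
\]
Then, with probability at least $1-2e^{-\sqrt N/4}$, the system \eqref{eq:model} satisfies
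\[
\cR_N(T)\le C\,b\bigl(T\wedge\log(1/\eps)\bigr)\qquad\text{for all }T>0.
\]
\end{theorem}

\begin{proof}
Fix a precision, a number of steps per unit time, and a cutoff time:
\[
h:=\eps^{\beta/4},\qquad n:=\lceil\eps^{-1/2}\rceil,\qquad\tau_*:=\bigl\lfloor\tfrac G8\log(1/h)\bigr\rfloor.
\]
Then $h^2\ge\eps^{1/2}$, and $\tau_*\ge1$ if $\eps_0$ is small.

\medskip\noindent\textbf{Step 1: a finite family of fields.} Let $\Pi$ be the orthogonal projection onto the right singular vectors of $W^\circ$ with singular value above $h$. Its rank is at most $N\eps^2/h^2$, and $\|W^\circ(I-\Pi)\|_\op\le h$. For an integer $1\le\tau\le\tau_*$, let $\mathcal X_\tau$ be the space of paths $[0,\tau)\to\Pi\CC^N$ that are constant on each step $[l/n,(l+1)/n)$. Its real dimension is at most $4\tau N\eps$. Its unit ball for $\|\cdot\|_\tau$ therefore contains an $h$-net $\mathcal N_\tau$ with at most $(3/h)^{4\tau N\eps}$ elements.

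Fix $v\in\mathcal N_\tau$ and put $y:=W^\circ v$. Call $j$ \emph{weak} if $\kappa|y_j|_\tau\le1$. Define
\[
F_j:=\max_{\theta\in\T}\frac1\tau\int_0^\tau\Re\bigl(\bar v_j\,\zeta^{y_j}(t;\theta,\omega_j)\bigr)dt\quad\text{if $j$ is weak},\qquad F_j:=|v_j|_\tau\quad\text{otherwise}.
\]
These variables are independent, and $|F_j|\le|v_j|_\tau$. For weak $j$, choose a measurable maximizer $\theta(\omega)$ and apply Proposition~\ref{prop:gain} to the law of $(\theta(\omega_j),\omega_j)$. This gives
\[
\E F_j\le|v_j|_\tau\bigl(\kappa|y_j|_\tau+Cb(\tau)\bigr),
\]
which is trivially true for the other $j$. By the Cauchy--Schwarz and Hoeffding inequalities,
\begin{equation}\label{eq:good}
\frac1N\sum_jF_j\le\kappa\lambda\|v\|_\tau^2+Cb(\tau)\|v\|_\tau+h
\end{equation}
outside an event of probability $e^{-Nh^2/2}$. The number of pairs $(\tau,v)$ is at most $\exp\{CN\eps\log^2(1/\eps)\}$, which is below $e^{Nh^2/4}$ for small $\eps_0$. So \eqref{eq:good} holds for all pairs outside an event of probability $e^{-Nh^2/4}$.

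Also $\E\min(2,|\omega_1|/n)\le Cn^{-\beta}\le Ch^2$. By Hoeffding's inequality,
\begin{equation}\label{eq:good2}
\frac1N\sum_j\min(2,|\omega_j|/n)\le Ch^2
\end{equation}
outside an event of probability $e^{-Nh^4/2}$. Since $Nh^2\ge Nh^4\ge\sqrt N$, both bounds hold with the stated probability. The rest of the proof is deterministic.

\medskip\noindent\textbf{Step 2: horizons up to the cutoff.} Take any solution of \eqref{eq:model} and an integer $1\le\tau\le\tau_*$. We have $\|z(t)\|_1\le\lambda+\eps$. If $t,t'$ lie in the same step, then \eqref{eq:good2} gives
\[
\|\zeta(t)-\zeta(t')\|^2\le2\|\zeta(t)-\zeta(t')\|_1\le Ch^2+C/n\le Ch^2.
\]
Let $u$ be the orthogonal projection of the path $\zeta$ onto $\mathcal X_\tau$, namely the stepwise average of $\Pi\zeta$. Then $\|u\|_\tau\le1$ and $\|\Pi\zeta-u\|_\tau\le Ch$. Choose $v\in\mathcal N_\tau$ with $\|u-v\|_\tau\le h$, and let $y=W^\circ v$. From
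\[
z-y=(W-W^\circ)\zeta+W^\circ(I-\Pi)\zeta+W^\circ(\Pi\zeta-v)
\]
we get
\begin{equation}\label{eq:zy}
\frac1\tau\int_0^\tau\|z-y\|_1\,dt\le Ch.
\end{equation}
For weak $j$ we have $K\int_0^\tau|y_j|\,dt\le2\tau/G\le\frac14\log(1/h)$. Gr\"onwall's inequality gives
\[
\Delta_j:=\sup_{t\le\tau}\bigl|\zeta_j(t)-\zeta^{y_j}(t;\theta_j(0),\omega_j)\bigr|\le Kh^{-1/4}\int_0^\tau|z_j-y_j|\,dt.
\]
As $\Delta_j\le2$, it follows that $N^{-1}\sum_{j\text{ weak}}\Delta_j^2\le C\tau h^{3/4}\le Ch^{1/2}$. Hence
\[
\|u\|_\tau^2=\ip u\zeta_\tau\le\ip v\zeta_\tau+h\le\frac1N\sum_jF_j+Ch^{1/4}.
\]
By \eqref{eq:good},
\[
(1-\kappa\lambda)\|u\|_\tau^2\le Cb(\tau)\|u\|_\tau+Ch^{1/4}.
\]
Since $h^{1/8}\le Cb(\tau_*)\le Cb(\tau)$, we obtain $\|u\|_\tau\le Cb(\tau)$. Then $\|y\|_\tau\le Cb(\tau)$, and \eqref{eq:zy} shows that $\cR_N(\tau)\le Cb(\tau)$.

\medskip\noindent\textbf{Step 3: all horizons.} For $T<1$ the claim follows from $r\le\lambda+\eps$. For $T\ge1$, cover $[0,T]$ by at most $2T/\tau$ windows of length $\tau=\lfloor T\rfloor\wedge\tau_*$. Step 2 applies on each window, because it holds for all initial phases. Thus $\cR_N(T)\le2\cR_N(\tau)\le Cb(T\wedge\log(1/\eps))$.
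\end{proof}

\section{Results on Propagation-of-Chaos}\label{sec:poc}

We now compare the network with its mean-field approximation.

\begin{assumption}\label{ass:poc}
We assume the following.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{Network.} $\|W\|_\op\le\lambda$ and $\max_j\sum_k|W_{jk}|\le\Lambda$.
\item \textbf{Initialization.} The pairs $(\theta_j(0),\omega_j)$ are independent, each with frequency marginal $g$.
\end{enumerate}
\end{assumption}

The mean-field system consists of the independent processes
\begin{equation}\label{eq:mf}
\dot\vartheta_j=\omega_j+K\Im(x_j\bar\eta_j),\qquad\eta_j:=e^{i\vartheta_j},\qquad x(t):=W\,\E\eta(t),\qquad\vartheta(0)=\theta(0).
\end{equation}
It is well posed by Picard iteration. For a regular graph with i.i.d.\ data, every $x_j$ equals the order parameter of the classical kinetic Kuramoto equation. By independence, the sampling error satisfies
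\begin{equation}\label{eq:e}
\E\|e(t)\|^2\le\sigma(W)^2,\qquad e:=W\eta-x.
\end{equation}

\subsection{Key estimates}

\begin{lemma}[Finite-time propagation-of-chaos]\label{lem:finite}
Under Assumption~\ref{ass:poc},
\[
\E\|z(t)-x(t)\|\le\sigma(W)\,e^{K(\Lambda+\lambda)t}.
\]
\end{lemma}

\begin{proof}
Lift the phases to $\R$ and let $\phi:=\theta-\vartheta$. Then $|\dot\phi_j|\le K\Lambda|\phi_j|+K|z_j-x_j|$ and $\|z-x\|\le\lambda\|\phi\|+\|e\|$. By \eqref{eq:e} and Gr\"onwall's inequality, $(\Lambda+\lambda)\E\|\phi(t)\|\le\sigma(W)(e^{K(\Lambda+\lambda)t}-1)$. The claim follows.
\end{proof}

\begin{lemma}[Time-averaged mean-field incoherence]\label{lem:mf}
Under Assumptions~\ref{ass:g} and~\ref{ass:poc}, if $\kappa\lambda<1$, then $\|x\|_T\le Cb(T)$ for all $T>0$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:gain} at vertex $j$ gives $|\E\eta_j|_T\le\kappa|x_j|_T+Cb(T)$. Hence $\|x\|_T\le\lambda\|\E\eta\|_T\le\kappa\lambda\|x\|_T+C\lambda b(T)$.
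\end{proof}

\subsection{Uniform-in-averaging-horizon propagation-of-chaos}

\begin{theorem}\label{thm:poc}
Let Assumptions~\ref{ass:g} and~\ref{ass:poc} hold with $\kappa\lambda<1$. If $\eps:=\max\{\sigma(W),N^{-1/2}\}\le\eps_0$, then
\[
\sup_{T>0}\frac1T\int_0^T\E\|z(t)-x(t)\|_1\,dt\le C\,b\bigl(\log(1/\eps)\bigr),
\]
where $C$ depends only on $g,K,\lambda,\Lambda$.
\end{theorem}

\begin{proof}
We follow the cutoff argument of \cite{BBK}. Put $L:=\log(1/\eps)$ and $T_*:=L/(2K(\Lambda+\lambda))$.

\medskip\noindent\textbf{Case 1: $T\le T_*$.} Lemma~\ref{lem:finite} bounds the integrand by $\eps^{1/2}\le Cb(L)$.

\medskip\noindent\textbf{Case 2: $T>T_*$.} We use $\|z-x\|_1\le r+\|x\|$. By Theorem~\ref{thm:inc} with $W^\circ=W$, the bound $r\le\lambda$, and Lemma~\ref{lem:mf}, the expected average is at most
\[
Cb(T\wedge L)+2\lambda e^{-\sqrt N/4}+Cb(T)\le Cb(L).\qedhere
\]
\end{proof}

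\section{The Synchronization Threshold}\label{sec:thr}

We now show that the spectral condition is sharp on every undirected network.

\begin{assumption}\label{ass:net}
In addition to Assumption~\ref{ass:g}, the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{Networks.} The $N\times N$ matrices $W=W_N$ are symmetric with nonnegative entries, $|W_N|_1=1$, and $\sigma(W_N)\to0$.
\item \textbf{Frequencies.} The density $g$ is even and continuous at $0$, with $g(0)>0$.
\item \textbf{Tails.} Either $\int e^{\beta'|\omega|}g\,d\omega<\infty$ for some $\beta'>0$, or the row sums of the $W_N$ are uniformly bounded.
\end{enumerate}
We set $\kappa_0:=K/K_0=\pi Kg(0)/2$.
\end{assumption}

For graphs, (i) says exactly that the mean degree diverges.

\subsection{Key estimates}

The stationary response to a constant field $u>0$ is
\[
\Psi(u):=\int_{|\omega|\le Ku}\sqrt{1-\frac{\omega^2}{K^2u^2}}\;g(\omega)\,d\omega,\qquad\Psi(0):=0.
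\]
This function is continuous, nondecreasing and at most $1$, and $\Psi(u)/u\to\kappa_0$ as $u\downarrow0$. We apply it to vectors coordinatewise. The equation $x=W\Psi(x)$ is the self-consistency relation of \cite{ROH}. The next lemma shows when it has a macroscopic solution.

\begin{lemma}[Stationary fields]\label{lem:stat}
Let Assumption~\ref{ass:net} hold. The equation $x=W\Psi(x)$ has a largest nonnegative solution $x$, with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\kappa_0\lambda_*>1$, there is $c_0>0$ such that $\ip x{\Psi(x)}\ge c_0$ for all large $N$.
\item Let $D$ be the diagonal matrix with $D_j=x_j/\Psi(x_j)$ if $x_j>0$, and $D_j=1/\kappa_0$ otherwise. Then $0\le D-W\le2D$ as quadratic forms. If $\E|\omega_1|<\infty$, then $0\le D_j-x_j\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $v\mapsto W\Psi(v)$ is continuous and order preserving. Its iterates from $W\mathbf1$ decrease to a fixed point $x$. By induction, $x\ge v$ whenever $0\le v\le W\Psi(v)$.

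Given $0<\kappa'<\kappa_0$, choose $u_0>0$ with $\Psi(u)\ge\kappa'u$ on $[0,2u_0]$. Let $W^\circ$ be the restriction of $W$ to $U:=\{j:x_j\le u_0\}$, extended by zero. We claim that
\begin{equation}\label{eq:perron}
\kappa'\|W^\circ\|_\op<1.
\end{equation}
Otherwise, take a nonnegative top eigenvector $v$ of $W^\circ$ with maximum $2u_0$. It is supported in $U$ and satisfies $W\Psi(v)\ge\kappa'W^\circ v\ge v$. Then $x\ge v$, which contradicts the definition of $U$.

(i) Choose $\kappa'$ and $\delta>0$ with $\kappa'\lambda_\delta(W_N)>1$ for large $N$. Then \eqref{eq:perron} forces $|W-W^\circ|_1>\delta$. By symmetry, $N^{-1}\sum_{k\notin U}\sum_jW_{jk}>\delta/2$. Therefore
\[
\|x\|_1=\frac1N\sum_{j,k}W_{jk}\Psi(x_k)\ge\frac\delta2\Psi(u_0)=:2c_1.
\]
Coordinates below $c_1$ contribute at most $c_1$ to $\|x\|_1$, so $\ip x{\Psi(x)}\ge c_1\Psi(c_1)$.

(ii) If $x_j=0$, then $x$ vanishes at all neighbors of $j$. So $W$ splits into the blocks $\{x=0\}$ and $\{x>0\}$. The first has norm at most $1/\kappa_0$, by \eqref{eq:perron} with $\kappa'\uparrow\kappa_0$. On the second,
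\[
\sum_{j,k}W_{jk}|v_j||v_k|\le\sum_{j,k}W_{jk}\frac{\Psi(x_k)}{\Psi(x_j)}|v_j|^2=\sum_jD_j|v_j|^2.
\]
This proves the form bounds. Finally, $u/\Psi(u)-u$ is nonnegative and is bounded on $(0,1]$. For $u\ge1$ it is at most $\E|\omega_1|/(K\Psi(1))$, because $1-\Psi(u)\le\E|\omega_1|/(Ku)$.
\end{proof}

Given this $x$, we choose the initial phases independently, as in Kuramoto's partially locked state. If $|\omega_j|<Kx_j$, call $j$ \emph{locked} and put $\theta_j(0)=\arcsin(\omega_j/(Kx_j))$. If $|\omega_j|>Kx_j$, draw $\theta_j(0)$ with density proportional to $|\omega_j-Kx_j\sin\theta|^{-1}$. These laws are invariant under $\dot\vartheta_j=\omega_j-Kx_j\sin\vartheta_j$. The unlocked part contributes nothing to $\E\eta_j$, by the symmetry $(\theta,\omega)\mapsto(\theta+\pi,-\omega)$. The locked part contributes $\Psi(x_j)$. Thus $\vartheta$ solves \eqref{eq:mf} with the constant field $x$, and \eqref{eq:e} holds.

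Lemma~\ref{lem:finite} does not apply when degrees or eigenvalues are unbounded, as on scale-free networks. We use a relative energy instead, in the spirit of weak--strong uniqueness arguments for sphere-valued flows \cite{DS}. The point is that a vertex with a large field is either locked, and then stable, or has a large frequency, which is rare.

\begin{lemma}[Finite-time stability without degree bounds]\label{lem:rel}
Let Assumption~\ref{ass:net} hold with an exponential moment, and start \eqref{eq:model} from the phases above. Then, for every $T$,
\[
\lim_{N\to\infty}\sup_{t\le T}\E\bigl|\ip{\zeta(t)}{z(t)}-\ip x{\Psi(x)}\bigr|=0.
\]
\end{lemma}

\begin{proof}
Put $\Omega_j:=1+|\omega_j|$ and
\[
v:=\zeta-\eta,\qquad f:=K(W-D)v,\qquad\chi:=K(x-D\eta),\qquad\cE:=\frac K2\ip v{(D-W)v}\ge0.
\]
For locked $j$ we have $|1-\eta_j|\le2|\sin\vartheta_j|$, and for unlocked $j$ we have $Kx_j\le|\omega_j|$. In both cases $Kx_j|1-\eta_j|\le2|\omega_j|$. Hence $|\chi_j|\le C\Omega_j$, by Lemma~\ref{lem:stat}(ii).

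Let $P_\zeta$ be the coordinatewise orthogonal projection onto the tangent lines $i\zeta_j\R$. We have $\dot\zeta=i\omega\zeta+KP_\zeta z$ and $\dot\eta=i\omega\eta+P_\eta\chi$. Moreover $Kz=f+Ke+\chi+KD\zeta$, and $P_\zeta D\zeta=0$. Therefore
\begin{equation}\label{eq:v}
\dot v=P_\zeta(f+Ke)+Q,\qquad Q:=i\omega v+(P_\zeta-P_\eta)\chi,\qquad|Q_j|\le C\Omega_j|v_j|.
\end{equation}
The normal component of $\dot v$ is
\[
\nu:=(I-P_\zeta)\dot v=(I-P_\zeta)Q=-(I-P_\zeta)\dot\eta.
\]
It vanishes at locked vertices. At the other vertices $D_j\le C\Omega_j$ and $|\nu_j|\le C\Omega_j|v_j|$. The Cauchy--Schwarz inequality for the form $D-W\le2D$ now gives
\[
|\ip f\nu|\le C\cE^{1/2}\|\Omega^{3/2}v\|.
\]
Since $\dot\cE=-\ip f{\dot v}=-\ip{P_\zeta f}{\dot v}-\ip f\nu$, we obtain from \eqref{eq:v}, for every $M\ge1$,
\begin{align*}
\dot\cE&\le-\tfrac12\|P_\zeta f\|^2+C\bigl(\|e\|^2+\|\Omega v\|^2+M\cE+M^{-1}\|\Omega^{3/2}v\|^2\bigr),\\
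M\frac d{dt}\|v\|^2&\le\tfrac12\|P_\zeta f\|^2+C\bigl(\|e\|^2+\|\Omega v\|^2+M^2\|v\|^2\bigr).
\end{align*}
Let $Y_M:=\cE+M\|v\|^2$. Add the two inequalities, and use $|v_j|\le2$ where $\Omega_j>M$:
\[
\dot Y_M\le C_1\Bigl(MY_M+\|e\|^2+\frac1N\sum_j\Omega_j^3\mathbf1_{\{\Omega_j>M\}}\Bigr).
\]
Here $C_1$ depends only on $g$ and $K$. The last sum has expectation at most $Ce^{-\beta'M/2}$. Set $t_0:=\beta'/(4C_1)$. Using $Y_1\le Y_M\le MY_1$, \eqref{eq:e} and Gr\"onwall's inequality,
\[
\sup_{t\le t'\le t+t_0}\E Y_1(t')\le Ce^{\beta'M/4}\bigl(M\,\E Y_1(t)+\sigma(W)^2+e^{-\beta'M/2}\bigr).
\]
If $\E Y_1(t)\to0$, then letting $N\to\infty$ and afterwards $M\to\infty$ shows that the left side tends to zero. Since $Y_1(0)=0$, finitely many steps give $\sup_{t\le T}\E Y_1(t)\to0$.

It remains to expand $\ip\zeta{W\zeta}$. We have $|v_j|^2=-2\Re(\bar v_j\eta_j)$ and $\ip\eta x=\ip{W\eta}{\Psi(x)}$. These give
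\[
\ip\zeta z-\ip x{\Psi(x)}=\ip{\Psi(x)+\eta+2v}e+\frac2K\bigl(\ip v\chi-\cE\bigr).
\]
Since $\E\|\chi\|^2\le C$, the right side has expected modulus at most $6\sigma(W)+C(\E Y_1)^{1/2}+C\,\E Y_1$.
\end{proof}

\subsection{The threshold on general networks}

\begin{theorem}[Synchronization threshold]\label{thm:threshold}
Let Assumption~\ref{ass:net} hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $K\lambda^*<2/G$, then $\sup_{T\ge T_N}\cR_N(T)\to0$ almost surely, for every sequence $T_N\to\infty$.
\item If $K\lambda_*>K_0$, there is $c>0$ such that $\PP(\cR_N(T)\ge c)\to1$ for every $T>0$. Consequently, the same holds along some sequence $T_N\to\infty$.
\end{enumerate}
In particular, suppose that $G=\pi g(0)$, as is the case when $\hat g$ is nonnegative and integrable. If $\lambda_*=\lambda^*\in[1,\infty]$, then the transition occurs exactly at
\[
K_c=\frac2{\pi g(0)\,\lambda_*}.
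\]
\end{theorem}

\begin{proof}
(i) Fix $\lambda\in(\lambda^*,1/\kappa)$. For each $\delta>0$ we have $\lambda_\delta(W_N)\le\lambda$ for large $N$. Hence there is a sequence $\delta_N\to0$ with $\lambda_{\delta_N}(W_N)\le\lambda$ for large $N$. Let $W_N^\circ$ be a minimizer in \eqref{eq:ld}. Since $\sigma(W_N^\circ)\le\sigma(W_N)$, Theorem~\ref{thm:inc} applies with $\eps=\eps_N\to0$. Its exceptional probabilities are summable, and the Borel--Cantelli lemma concludes.

(ii) Use the initial phases defined before Lemma~\ref{lem:rel}. If $g$ has an exponential moment, combine that lemma with $r\ge\ip\zeta z$. If the row sums are bounded by $\Lambda$, then $\|W\|_\op\le\Lambda$, and we combine Lemma~\ref{lem:finite} with $r\ge\ip x{\Psi(x)}-\|z-x\|$. In both cases Lemma~\ref{lem:stat}(i) gives
\[
\sup_{t\le T}\E\,(c_0-r(t))_+\to0.
\]
Markov's inequality proves the claim with $c=c_0/2$, and a diagonal argument gives $T_N$.
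\end{proof}

\begin{corollary}[The two classical formulas]\label{cor:examples}
Let $g$ have an exponential moment and a nonnegative integrable Fourier transform.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Consider graphs with diverging mean degree and $\lambda_{\max}(W_N)\to\lambda\in[1,\infty]$. Suppose that they have top eigenvectors $v^N\ge0$ with $\|v^N\|=1$ and $\lim_{M\to\infty}\sup_N\|v^N\mathbf1_{\{v^N>M\}}\|=0$. Then $K_c=K_0/\lambda$. In particular, $K_c=K_0$ for every sequence of regular graphs of diverging degree.
\item Let $X_1,X_2,\dots$ be i.i.d.\ and positive with mean one. Independently of the frequencies, join each pair $j\ne k$ independently with probability $\min(1,d_NX_jX_k/N)$, where $d_N\to\infty$ and $d_N/N\to0$. Then the conclusions of Theorem~\ref{thm:threshold} hold, with convergence in probability, on the two sides of
\[
K_c=K_0/\E X_1^2.
\]
In particular, $K_c=0$ if $\PP(X_1>u)\asymp u^{1-\gamma}$ as $u\to\infty$, with $2<\gamma\le3$.
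\end{enumerate}
\end{corollary}

\begin{proof}
If $0\le v_j\le M$ for all $j$, then testing the minimizer in \eqref{eq:ld} against $v$ gives
\begin{equation}\label{eq:test}
\lambda_\delta(W)\|v\|^2\ge\ip v{Wv}-\delta M^2.
\end{equation}

(i) Take $v=v^N\mathbf1_{\{v^N\le M\}}$. Then $\ip v{W_Nv}\ge\lambda_{\max}(W_N)(1-2\|v^N-v\|)$. Letting $N\to\infty$, $\delta\to0$ and $M\to\infty$ in this order gives $\lambda_*\ge\lambda$. The bound $\lambda^*\le\lambda$ is immediate. For regular graphs $v^N=\mathbf1$.

(ii) All limits below are in probability. By the law of large numbers, truncation and Chebyshev's inequality, the mean degree is $(1+o(1))d_N$. For large $M$ put
\[
U:=\{j:M^{-1}\le X_j\le M\},\qquad v:=X\mathbf1_U,\qquad\ell_M:=\E\bigl[X_1^2\mathbf1_{\{1\in U\}}\bigr].
\]
Given the weights, $(\mathcal Av)_j/d_N$ has mean $(\ell_M+o(1))X_j$ and variance $O(1/d_N)$, uniformly over $j\in U$. Hence $\|\mathbf1_UWv-\ell_Mv\|\to0$, while $\|v\|^2\to\ell_M$. By \eqref{eq:test},
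\[
\lambda_\delta(W)\ge\ell_M-\delta M^2/\ell_M-o(1).
\]

For the upper bound, let $U':=\{j\in U:(Wv)_j\le(\ell_M+M^{-1})v_j\}$. Then $|U\setminus U'|=o(N)$. By the Schur test with weight $v$, the restriction $W^\circ$ of $W$ to $U'$ has norm at most $\ell_M+M^{-1}$. Its total weight satisfies
\[
|W^\circ|_1\ge\ip{\mathbf1_U}{W\mathbf1_U}-2M\|\mathbf1_{U\setminus U'}\|\,\|\mathbf1_UWv\|\longrightarrow\bigl(\E[X_1\mathbf1_{\{1\in U\}}]\bigr)^2.
\]
The limit exceeds $1-\delta$ for large $M$, and then $\lambda_\delta(W)\le\ell_M+M^{-1}$ with probability tending to one. Thus every subsequence has a further subsequence along which $\lambda_*=\lambda^*=\E X_1^2$ almost surely. Apply Theorem~\ref{thm:threshold} along it, conditionally on the graphs. The lower bound on $\lambda_\delta$ shows that $\delta$ and $\kappa'$ in Lemma~\ref{lem:stat}, and hence $c$, can be chosen deterministic and independent of the subsequence.
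\end{proof}

\begin{remark}[Why edges must be deleted]
For macroscopic order, the second formula in \eqref{eq:pred} can fail without deletion, even if all degrees are large. Take a $d$-regular graph with $d\to\infty$ and $d^3=o(N)$, and add all edges among $d^2$ of its vertices. Then $\lambda_{\max}(W_N)\to\infty$, but $\lambda_*=\lambda^*=1$ and the threshold remains $K_0$.
\end{remark}

\begin{remark}[Scope]\label{rem:scope}
Theorem~\ref{thm:threshold} locates the coupling above which a network can sustain macroscopic order. Above $K_c$ we construct such states over diverging times. We do not show that they last forever at fixed $N$, or that they emerge from typical initial phases. If $G>\pi g(0)$, the theorem leaves the interval $2/G\le K\lambda_*\le K_0$ undecided. Finally, at a fixed large mean degree, Theorem~\ref{thm:inc} bounds the coherence uniformly in $N$ and in long horizons, but it does not identify a sharp transition.
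\end{remark}

\begin{thebibliography}{99}\small
\bibitem{Arenas} A. Arenas, A. D\'iaz-Guilera, J. Kurths, Y. Moreno and C. Zhou. Synchronization in complex networks. \emph{Phys. Rep.} 469, 2008.
\bibitem{BBK} K. Balasubramanian, S. Banerjee and A. Korba. Uniform-in-time propagation-of-chaos for Stein variational gradient descent. arXiv:2607.00149, 2026.
\bibitem{BM} A. Basak and S. Mukherjee. Universality of the mean-field for the Potts model. \emph{Probab. Theory Related Fields} 168, 2017.
\bibitem{Chiba} H. Chiba. A proof of the Kuramoto conjecture for a bifurcation structure of the infinite-dimensional Kuramoto model. \emph{Ergodic Theory Dynam. Systems} 35, 2015.
\bibitem{CM} H. Chiba and G. S. Medvedev. The mean field analysis of the Kuramoto model on graphs, I and II. \emph{Discrete Contin. Dyn. Syst.} 39, 2019.
\bibitem{Coppini} F. Coppini. Long time dynamics for interacting oscillators on graphs. \emph{Ann. Appl. Probab.} 32, 2022.
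\bibitem{DGL} S. Delattre, G. Giacomin and E. Lu\c con. A note on dynamical models on random graphs and Fokker--Planck equations. \emph{J. Stat. Phys.} 165, 2016.
\bibitem{Dietert} H. Dietert. Stability and bifurcation for the Kuramoto model. \emph{J. Math. Pures Appl.} 105, 2016.
\bibitem{DF} H. Dietert and B. Fernandez. The mathematics of asymptotic stability in the Kuramoto model. \emph{Proc. R. Soc. A} 474, 2018.
\bibitem{DS} E. Dumas and F. Sueur. On the weak solutions to the Maxwell--Landau--Lifshitz equations and to the Hall--magneto-hydrodynamic equations. \emph{Comm. Math. Phys.} 330, 2014.
\bibitem{FT} L. D. Faddeev and L. A. Takhtajan. \emph{Hamiltonian Methods in the Theory of Solitons}. Springer, 1987.
\bibitem{FGG} B. Fernandez, D. G\'erard-Varet and G. Giacomin. Landau damping in the Kuramoto model. \emph{Ann. Henri Poincar\'e} 17, 2016.
\bibitem{Garnett} J. B. Garnett. \emph{Bounded Analytic Functions}. Springer, 2007.
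\bibitem{Ichinomiya} T. Ichinomiya. Frequency synchronization in a random oscillator network. \emph{Phys. Rev. E} 70, 026116, 2004.
\bibitem{JPS} P.-E. Jabin, D. Poyato and J. Soler. Mean-field limit of non-exchangeable systems. \emph{Comm. Pure Appl. Math.} 78, 2025.
\bibitem{Kuramoto} Y. Kuramoto. \emph{Chemical Oscillations, Waves, and Turbulence}. Springer, 1984.
\bibitem{Lee} D.-S. Lee. Synchronization transition in scale-free networks: clusters of synchrony. \emph{Phys. Rev. E} 72, 026208, 2005.
\bibitem{MMS} S. A. Marvel, R. E. Mirollo and S. H. Strogatz. Identical phase oscillators with global sinusoidal coupling evolve by M\"obius group action. \emph{Chaos} 19, 043104, 2009.
\bibitem{OA} E. Ott and T. M. Antonsen. Low dimensional behavior of large systems of globally coupled oscillators. \emph{Chaos} 18, 037113, 2008.
\bibitem{ROH} J. G. Restrepo, E. Ott and B. R. Hunt. Onset of synchronization in large networks of coupled oscillators. \emph{Phys. Rev. E} 71, 036151, 2005.
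\bibitem{Rodrigues} F. A. Rodrigues, T. K. D. M. Peron, P. Ji and J. Kurths. The Kuramoto model in complex networks. \emph{Phys. Rep.} 610, 2016.
\bibitem{Strogatz} S. H. Strogatz. From Kuramoto to Crawford: exploring the onset of synchronization in populations of coupled oscillators. \emph{Physica D} 143, 2000.
\bibitem{TT} T. Tao and C. Thiele. Nonlinear Fourier analysis. arXiv:1201.5129, 2012.
\end{thebibliography}

\end{document}
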